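\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A G\"artner--Ellis Theorem for Indifference Prices in General Incomplete Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

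\begin{abstract}
We identify the large position limit of exponential utility indifference prices in sequences of incomplete semi-martingale markets with vanishing hedging errors. No independence, Markov or semi-complete structure is assumed, and claims may depend upon the paths of both traded and non-traded assets. We show that it suffices to price swaps on the non-traded factors and on realized covariance. If these prices converge then, under moment and Lipschitz conditions, the price of every continuous payoff converges to the value of a drift and volatility control problem, whose running cost is the Legendre transform of the limiting swap rate. This determines optimal purchase quantities. For continuous asset prices we also find the best exponential rate at which the probability of a hedging failure can vanish. In general, this rate is not the Legendre transform of the limiting price. Applications include basis risk with arbitrary claims, and fast rough volatility with leverage.
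\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper sets out to identify indifference prices, optimal positions and hedging failure probabilities for a large investor in a general market which is close to being complete. We show that all three are governed by one rate function, and that this function can be read off from the prices of swaps.

The link with large deviations is due to Robertson and Spiliopoulos \cite{RS}. They consider semi-complete markets, in which the claim is the sum of a replicable part and a part $Y_n$ independent of the traded assets. Suppose $Y_n$ satisfies a large deviations principle (LDP) with speed $r_n$ and rate function $I$, and the replication costs converge to $p_0$. An exponential investor with risk aversion $a$, facing a price other than $p_0$, then takes a position of order $r_n$. By Varadhan's lemma, her average bid price for $\ell r_n$ units, $\ell>0$, converges to
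\begin{equation}\label{eq:RS}
p_0+\inf_{y\in\R}\Big(y+\frac{I(y)}{a\ell}\Big).
\end{equation}

Most claims admit no such decomposition. Examples are options under stochastic volatility, spreads between a traded and a non-traded asset, and stop loss covers on equity-linked policies. For these, the hedging error depends upon the strategy and the strategy upon the position, so there is no fixed sequence of random variables to which Varadhan's lemma applies. In general markets, Anthropelos, Robertson and Spiliopoulos \cite{ARS} therefore \emph{assume} that the scaled prices converge, by analogy with the hypothesis of the G\"artner--Ellis theorem, and study the consequences. They remark that an LDP for the residual risks is typically not to be expected.

Existence and form of the limit have so far been obtained one model at a time. See \cite{Rob,ARS} for basis risk with claims on the non-traded asset, \cite{BS} for transaction costs, \cite{CD,DZ1} for discrete hedging in the Bachelier model, and \cite{DZ2} for path-dependent claims in trinomial models. Our purpose is to prove a general theorem.

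We now describe it. Let $S^n$ be the traded assets, $Y^n$ the non-traded factors, and put $Z^n=(Y^n,[S^n])$ and $X^n=(S^n,Z^n)$. Consider the swap
\[
\lambda\cdot(Z^n_t-Z^n_s)-\int_s^t\Lambda(u,X^n,\lambda)\,du .
\]
Our hypothesis is that, at risk aversion $r_n$ and after optimal hedging, its time $s$ price vanishes as $n\to\infty$. Thus the swap rate $\Lambda$ is a hedged version of the limiting cumulant generating function. Let $L$ be its Legendre transform in $\lambda$. Theorem \ref{T:main} shows that the bid price for $\ell r_n$ units of a continuous path-dependent claim $F(X^n)$ converges to
\begin{equation}\label{eq:intro}
\inf_{\mu}E^\mu\Big[F(X)+\frac{I(X)}{a\ell}\Big];\qquad I(X)=\int_0^TL(t,X,\dot Z_t)\,dt .
\end{equation}
The infimum is over all laws under which $S$ is a continuous local martingale and $Z=(Y,\langle S\rangle)$. So the number $y$ in \eqref{eq:RS} is replaced by an adapted choice of drift for the factors and of volatility for the assets. Differentiability of $\Lambda$ is not needed, and a weaker form of the hypothesis is both necessary and sufficient.

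Our second result, Theorem \ref{T:fail}, gives the large deviations of the hedging errors when $S^n$ is continuous. For all but countably many $\gamma>0$, the least capital which covers the claim outside an event of probability $e^{-\gamma r_n}$ converges to
\[
\sup\big\{E^\mu[F(X)]\ :\ I(X)\le\gamma\ \ \mu\text{-almost surely}\big\}.
\]
Taking the Legendre transform of the limiting price would instead give the constraint $E^\mu[I]\le\gamma$, and a strictly larger answer in simple examples. We also show that the residual risk of the optimal exponential hedge obeys large deviation estimates, with a rate which is linear whatever the model.

Swaps are often much easier to price than options. For instance, with one fast volatility factor having correlation $\rho$ with the stock, the distortion formula of \cite{Zar,Teh} prices variance swaps but not options on the stock. Theorem \ref{T:main} then gives \eqref{eq:intro} for such options with $L=L_0/(1-\rho^2)$, where $L_0$ is the ordinary rate function of realized variance. The factor may be rough.

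Several ideas are borrowed. Deriving an LDP from a path-dependent cumulant is the method of Puhalskii \cite{Puh}; see also \cite{FK}. Weak convergence under entropy bounds is the method of \cite{DE}. For the lower bound we let the notional of a swap react to the distance from a target, as in Blackwell's approachability theorem \cite{Bla} and the extremal aiming of \cite{KrS}. This produces the required martingale measures with no knowledge of the model. Related results on convex expectations, for Brownian, independent or Markovian structures, are in \cite{BLT,BK,BKS,CK}.

We require $\Lambda$ to be finite, which rules out jumps in the limit. Hence we do not recover the Poisson example of \cite{RS} or the Gaussian increments of \cite{CD,DZ1}. Nor do we treat transaction costs.

Section \ref{S:fixed} introduces the pricing operator in a fixed market. Section \ref{S:limit} passes to a sequence of markets and states the main results. Section \ref{S:ex} verifies the hypotheses in three classes of models. Proofs are collected in the appendices.

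\section{The General Framework for a Fixed Model}\label{S:fixed}

Fix a horizon $T$ and a scale $r>0$. The filtered space $(\Omega,\F_T,(\F_t),\prob)$ satisfies the usual conditions, $\F_0$ is trivial, and interest rates are zero. The traded assets are described by a locally bounded $d$-dimensional semi-martingale $S$ with $S_0=0$, which may represent price changes or cumulative returns. A \emph{gains process} is a stochastic integral with respect to $S$.

\begin{assumption}\label{A:fixed}
There is a local martingale measure $\Q_0\sim\prob$ such that $\eta=r^{-1}\log(d\prob/d\Q_0)$ lies in $\cL$, the space of random variables with exponential moments of all orders under $\Q_0$.
\end{assumption}

In a market, $E$ denotes expectation under $\Q_0$. Let $\cH(\Q)=r^{-1}H(\Q\,|\,\Q_0)$ be the scaled relative entropy, and $\M$ the set of local martingale measures $\Q\ll\Q_0$ with $\cH(\Q)<\infty$. Let $\G$ be the space of gains processes which are martingales under every $\Q\in\M$. For $\xi\in\cL$ define the unhedged and hedged certainty equivalents
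\begin{equation}\label{eq:Pi}
\cE_t(\xi)=\frac1r\log E\big[e^{r\xi}\,\big|\,\F_t\big];\qquad
\Pi_t(\xi)=\essinf_{G\in\G}\cE_t(\xi-G_T+G_t).
\end{equation}

An investor with risk aversion $a$, capital $x$ and $q$ units of $B\in\cL$ has value function $u(x,q)=\sup_{G\in\G}E^{\prob}[-a^{-1}e^{-a(x+G_T+qB)}]$. Her average bid price $p(q)$ solves $u(x-qp(q),q)=u(x,0)$. Directly from the definitions,
\begin{equation}\label{eq:price}
\theta\,p(q)=\Pi_0(\theta B+\eta)-\Pi_0(\eta);\qquad \theta=-\frac{aq}{r}.
\end{equation}
We use the following properties of $\Pi$, which are essentially standard.

\begin{lemma}\label{L:Pi}
Let $\xi,\xi'\in\cL$ and $s\le t$.
\begin{enumerate}[(1)]
\item There are $\hat G\in\G$ and $\hat\Q\in\M$ with $d\hat\Q/d\Q_0=\exp(r(\xi-\hat G_T-\Pi_0(\xi)))$. The process $\hat G$ attains the infimum in \eqref{eq:Pi} for every $t$, and $\hat\Q$ attains the maximum in
\begin{equation}\label{eq:dual}
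\Pi_0(\xi)=\max_{\Q\in\M}\big(E^{\Q}[\xi]-\cH(\Q)\big).
\end{equation}
\item $E[\xi\,|\,\F_t]\le\Pi_t(\xi)\le\cE_t(\xi)$ and $\Pi_s(\Pi_t(\xi))=\Pi_s(\xi)$. The map $\Pi_t$ is monotone and convex. It commutes with adding $\F_t$-measurable elements of $\cL$, and with multiplying by indicators of sets in $\F_t$.
\item For $0<\eps<1$,
\begin{equation}\label{eq:cont}
|\Pi_t(\xi')-\Pi_t(\xi)|\le2\eps\,\cE_t\big(|\xi|+|\xi'-\xi|/\eps\big).
\end{equation}
\end{enumerate}
\end{lemma}

\section{Limiting Indifference Prices, Optimal Quantities and Hedging Errors}\label{S:limit}

We now take a sequence of markets with scales $r_n\to\infty$, and attach an index $n$ to the objects above. A sequence $\zeta_n\in\cL^n$ is \emph{moderate} if $\limsup_n\cE^n_0(\theta|\zeta_n|)<\infty$ for all $\theta>0$, and \emph{negligible} if all these limits are zero. By the Cauchy--Schwarz inequality both classes are vector spaces, and \eqref{eq:cont} gives
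\begin{equation}\label{eq:negl}
\Pi^n_0(\xi_n+\zeta_n)-\Pi^n_0(\xi_n)\to0\qquad\text{for $(\xi_n)$ moderate and $(\zeta_n)$ negligible.}
\end{equation}

\begin{assumption}\label{A:ref}
Each market satisfies Assumption \ref{A:fixed}, and $(\eta_n)$ is negligible.
\end{assumption}

This holds, for example, if $\prob^n$ differs from $\Q^n_0$ by a Brownian drift which is uniformly $o(\sqrt{r_n})$.

\begin{remark}
Assumption \ref{A:ref} serves only to pass from $\prob^n$ to $\Q_0^n$. For prices and optimal quantities of bounded claims it may be dropped by taking $\Q^n_0$ to be the minimal entropy martingale measure, since \eqref{eq:price} then holds with $\eta=0$; see \cite{MS}.
\end{remark}

The non-traded factors form an adapted c\`adl\`ag process $Y^n$ in $\R^k$, with $k\ge0$ and $Y^n_0=0$. Let $\V$ be the product of $\R^k$ and the symmetric $d\times d$ matrices, with the Euclidean (Frobenius) inner product. Set
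\[
Z^n=(Y^n,[S^n])\in\V;\qquad X^n=(S^n,Z^n).
\]
Write $\|x\|_t=\sup_{u\le t}|x_u|$. The next condition is a dynamic form of the moment condition in \cite{RS}. It involves no hedging.

\begin{assumption}\label{A:mom}
$\|Z^n\|_T\in\cL^n$ for each $n$. For each $\theta>0$ there is $\kappa(\theta)<\infty$ such that, for all $s<t$,
\[
\limsup_{n\to\infty}\Big\|\cE^n_s\Big(\theta\sup_{s\le u\le t}|Z^n_u-Z^n_s|\Big)\Big\|_{L^\infty}\le\kappa(\theta)(t-s).
\]
\end{assumption}

Let $\D$ be the Skorokhod space of paths $x$ in $\R^d\times\V$ starting from $0$, and let $z$ denote the $\V$-component of $x$. The canonical process is $X=(S,Z)$, with $Z=(Y,A)$. Functions on $\D$ are Borel, and \emph{continuous} means continuous for the uniform norm. Such functions are Skorokhod continuous at continuous paths. A \emph{payoff} is a continuous $F$ with $|F(x)|\le C(1+\|z\|_T)$ for some $C$.

We ask that the swap rate $\Lambda:[0,T]\times\D\times\V\to\R$ be the Hamiltonian of some control problem with Lipschitz coefficients.

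\begin{assumption}\label{A:Lam}
$\Lambda(t,x,0)=0$, and $\bar\Lambda(\theta)=\sup_{t,x,|\lambda|\le\theta}|\Lambda(t,x,\lambda)|$ is finite for all $\theta$. Moreover,
\[
\Lambda(t,x,\lambda)=\sup_{j\in\mathbb N}\big(\lambda\cdot v_j(t,x)-c_j(t,x)\big),
\]
where each $v_j=(b_j,\alpha_j)$ and each $c_j$ is bounded and Borel, and $\alpha_j$ is positive semi-definite. There are a constant $K$ and a bounded modulus of continuity $w$ such that, for all $j,t,x,x'$ and with $\delta=\|x-x'\|_t$,
\begin{align*}
|v_j(t,x)-v_j(t,x')|&\le K(1+c_j(t,x))\,\delta;\\
|\alpha_j^{1/2}(t,x)-\alpha_j^{1/2}(t,x')|^2&\le K(1+c_j(t,x))\,\delta^2;\\
|c_j(t,x)-c_j(t,x')|&\le(1+c_j(t,x))\,w(\delta).
\end{align*}
\end{assumption}

The bounds on $v_j,c_j$ may depend upon $j$, and no ellipticity is required. The last inequality is modeled on the continuity condition of \cite[Chapter 5]{FW}. Define
\[
L(t,x,v)=\sup_{\lambda\in\V}\big(\lambda\cdot v-\Lambda(t,x,\lambda)\big);\qquad I(x)=\int_0^TL(t,x,\dot z_t)\,dt,
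\]
with $I(x)=\infty$ if $z$ is not absolutely continuous. Let $\cP$ be the convex set of laws under which $X$ is continuous, $Z$ is absolutely continuous, and $S$ is a local martingale in the filtration of $X$ with $\langle S\rangle=A$. Put
\begin{equation}\label{eq:limit}
J(\mu)=E^\mu[I];\qquad \Pi^\infty(F)=\sup_{\mu\in\cP,\ J(\mu)<\infty}\big(E^\mu[F]-J(\mu)\big).
\end{equation}

\subsection{Large Claim Analysis}

The G\"artner--Ellis condition for markets is that, for all $s<t$ and $\lambda\in\V$,
\begin{equation}\label{GE}\tag{GE}
\Pi^n_s\Big(\lambda\cdot(Z^n_t-Z^n_s)-\int_s^t\Lambda(u,X^n,\lambda)\,du\Big)\quad\text{is a negligible sequence.}
\end{equation}
We also use swaps whose size is reset over time. A \emph{notional} $\lambda$ consists of a partition $0=t_0<\dots<t_m=T$ and bounded continuous $\V$-valued functions $\lambda_i$ of the path stopped at $t_i$. We write $\lambda_t=\lambda_i$ on $(t_i,t_{i+1}]$, and
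\begin{equation}\label{eq:swap}
\xi_\lambda(x)=\sum_{i<m}\Big(\lambda_i(x)\cdot(z_{t_{i+1}}-z_{t_i})-\int_{t_i}^{t_{i+1}}\Lambda(t,x,\lambda_i(x))\,dt\Big).
\end{equation}

\begin{theorem}\label{T:main}
Let Assumptions \ref{A:ref}, \ref{A:mom} and \ref{A:Lam} hold. The following statements are equivalent, and both are implied by \eqref{GE}.
\begin{enumerate}[(i)]
\item $\Pi^n_0(\xi_\lambda(X^n))\to0$ for every notional $\lambda$.
\item $\Pi^n_0(F(X^n))\to\Pi^\infty(F)$ for every payoff $F$.
\end{enumerate}
If they hold, $B_n=F(X^n)$ for a payoff $F$, and $q_n/r_n\to\ell\in\R\setminus\{0\}$, then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}p^n(q_n)=-\frac1{a\ell}\,\Pi^\infty(-a\ell F).
\end{equation}
For $\ell>0$ this is \eqref{eq:intro}.
\end{theorem}

\subsection{Optimal Quantities}

Suppose $B_n=F(X^n)$ is offered at the unit price $\tilde p^n$. An optimal quantity $\hat q_n$ maximizes $u^n(-q\tilde p^n,q)$ over $q\in\R$. The role of the rate function in \eqref{eq:RS} is now played by the convex function
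\[
I_F(y)=\inf\big\{J(\mu)\ :\ \mu\in\cP,\ E^\mu[F]=y\big\}.
\]

\begin{proposition}\label{P:quant}
Let the assumptions and statement (i) of Theorem \ref{T:main} hold.
\begin{enumerate}[(1)]
\item Let $\tilde p^n\to\tilde p$, an interior point of $\{I_F<\infty\}$. Then optimal quantities exist for large $n$, the sequence $-a\hat q_n/r_n$ is bounded, and its limit points lie in $\partial I_F(\tilde p)$. In particular, $\hat q_n/r_n\to-I_F'(\tilde p)/a$ for all but countably many $\tilde p$. If $I_F(\tilde p)>0$, then $|\hat q_n|$ is of exact order $r_n$.
\item Suppose $J$ vanishes at exactly one law $\mu_0$, and let $p_0=E^{\mu_0}[F]$. Then $I_F(y)>0$ for $y\ne p_0$, and $p^n(q_n)\to p_0$ whenever $q_n/r_n\to0$.
\end{enumerate}
\end{proposition}

In case (2), which covers all the examples below, the limiting price exists for every $\ell$ and is continuous at $\ell=0$. This is the standing assumption of \cite{ARS}.

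\subsection{Large Deviations of the Hedging Error}

Let $F$ be a bounded non-negative payoff. Following \cite{FL}, let $V_n(\gamma)$ be the infimum of all $y$ for which there is a gains process $G$ with
\[
y+G\ge0;\qquad \prob^n\big[y+G_T<F(X^n)\big]\le e^{-\gamma r_n}.
\]
Define the non-decreasing function
\[
V(\gamma)=\sup\big\{E^\mu[F]\ :\ \mu\in\cP,\ I\le\gamma\ \ \mu\text{-a.s.}\big\}.
\]

\begin{theorem}\label{T:fail}
Let Assumptions \ref{A:ref}, \ref{A:mom}, \ref{A:Lam} and \eqref{GE} hold, and let each $S^n$ be continuous.
\begin{enumerate}[(1)]
\item For every bounded non-negative payoff and every $\gamma>0$,
\[
V(\gamma-)\le\liminf_{n\to\infty}V_n(\gamma)\le\limsup_{n\to\infty}V_n(\gamma)\le V(\gamma+).
\]
\item Let $F$ be a payoff for which \eqref{eq:limit} has a unique maximizer $\hat\mu$. Let $R_n=F(X^n)-\Pi^n_0(F(X^n))-\hat G^n_T$ be the residual risk of the optimal hedge from Lemma \ref{L:Pi}. If $\gamma$ is in the support of the law of $I$ under $\hat\mu$, and $\delta>0$, then all limit points of
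\[
\frac1{r_n}\log\prob^n\big[|R_n-\gamma|<\delta\big]
\]
lie in $[-\gamma-\delta,-\gamma+\delta]$.
\end{enumerate}
\end{theorem}

Only the traded assets are required to be continuous. The factors and the filtration may have jumps.

\section{On the Existence of the Limiting Swap Rate}\label{S:ex}

In each example $r_n=n$, the dynamics are given under $\Q^n_0$, and $\prob^n$ is any measure allowed by Assumption \ref{A:ref}.

\subsection{Example: basis risk and large insurance portfolios}

Let $W,W'$ be independent Brownian motions, and let
\[
dS^n_t=\sigma(t,X^n)\,dW_t;\qquad dY^n_t=b(t,X^n)\,dt+\frac1{\sqrt n}\beta(t,X^n)\,dW'_t+\frac{y_0}{n}\,dN^n_t .
\]
Here $y_0\in\R^k$, and the counting process $N^n$ has intensity $n\nu(t,X^n)$. The coefficients are bounded, Borel and uniformly Lipschitz for $\|\cdot\|_t$, and $\nu$ is bounded away from zero. The Brownian term is a small basis risk. The jumps are insurance losses, whose intensity may depend upon the market and upon past losses. For $\lambda=(\lambda',\Gamma)$ set
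\[
\Lambda=\Gamma\cdot\sigma\sigma^\top+\lambda'\cdot b+\tfrac12|\beta^\top\lambda'|^2+\nu\,(e^{\lambda'\cdot y_0}-1).
\]
Then $\exp(n(\lambda\cdot Z^n_t-\int_0^t\Lambda\,du))$ is a martingale, with moments of all orders, which is orthogonal to $S^n$. Doob's inequality gives Assumption \ref{A:mom}. If $\xi$ is the swap in \eqref{GE}, then $\cE^n_s(\xi)=0$ and $e^{n\xi}$ is the density of a measure in $\M^n$. Jensen's inequality under this measure gives $\Pi^n_s(\xi)=0$, so \eqref{GE} holds. Assumption \ref{A:Lam} holds with
\[
v=(b+\beta u+m\nu y_0,\ \sigma\sigma^\top);\qquad c=\tfrac12|u|^2+\nu\,(m\log m-m+1),
\]
indexed by rational $u$ and rational $m>0$; for the square root, use \eqref{eq:sqrt} below. Thus all results of Section \ref{S:limit} apply. The limiting problem is to choose an adapted drift $u$ and loss multiplier $m$, at running cost $c$.

\subsubsection*{The Limiting Indifference Price}
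Take $d=k=1$, $S^n=W$, $Y^n=W'/\sqrt n$ and $F=f(S_T)Y_T$, with $f:\R\to[0,1]$ continuous. Let $f_t=E[f(W_T)\,|\,W_t]$ and $\Sigma=\int_0^Tf_t^2dt$. If $J(\mu)<\infty$ then $S$ is a Brownian motion, $I=\frac12\int\dot Y_t^2dt$ and $E^\mu[F]=E^\mu\int f_t\dot Y_tdt$. Hence
\[
p^n(\ell n)\to-\tfrac12a\ell\,E[\Sigma].
\]
For $f\equiv1$ this is the Gaussian formula of \cite{RS}. Conditioning on $S$ and applying Varadhan's lemma would give $TE[f(W_T)^2]$ in place of $E[\Sigma]$, which is wrong unless $f$ is constant.

\subsubsection*{The Failure Probability}
Let $f$ be strictly increasing, so that $\Sigma$ is not constant. To get a bounded non-negative payoff, truncate $Y_T$ at $\pm M$ and add $M$ to $F$, with $M$ large in terms of $\gamma$ and $f$. By the Cauchy--Schwarz inequality, and by taking $\dot Y_t$ proportional to $f_t$,
\[
V(\gamma+)\le M+\sqrt{2\gamma}\,E[\sqrt\Sigma]<M+\sqrt{2\gamma E[\Sigma]}\le\sup\{y:I_F(y)\le\gamma\}.
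\]
So the probability of failure can be made to decay strictly faster than $I_F$ predicts.

\subsection{Example: fast and rough stochastic volatility}

Let $\mathbf W$ be a multi-dimensional Brownian motion generating the filtration, and let $W$ be its first $d$ coordinates. For a matrix kernel $\mathsf K\in L^1\cap L^2(\R_+)$ set $U_t=\int_0^t\mathsf K(t-u)\,d\mathbf W_u$. This includes Ornstein--Uhlenbeck factors and the rough kernels $t^{H-1/2}e^{-t}$, $0<H<1/2$, with arbitrary leverage. Let $\sigma,b$ be bounded Lipschitz functions, with $\sigma$ taking values in the invertible $d\times d$ matrices. Put $\F^n_t=\F_{nt}$ and
\[
S^n_t=\frac1{\sqrt n}\int_0^{nt}\sigma(U_u)\,dW_u;\qquad Y^n_t=\frac1n\int_0^{nt}b(U_u)\,du .
\]
Let $g=(b,\sigma\sigma^\top)$, and let $\pi_t$ be the operator \eqref{eq:Pi} with $r=1$ and traded asset $W$.

\begin{proposition}\label{P:fast}
The limit $\Lambda(\lambda)=\lim_{t\to\infty}t^{-1}\pi_0\big(\int_0^t\lambda\cdot g(U_u)\,du\big)$ exists for every $\lambda$, and is differentiable at $0$. Assumptions \ref{A:mom}, \ref{A:Lam} and \eqref{GE} hold.
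\end{proposition}

Suppose now that $d=1$, $k=0$, and $U$ is driven by a single Brownian motion having correlation $\rho\in(-1,1)$ with $W$. For bounded functionals $\xi$ of that Brownian motion, $\pi_0(\xi)=(1-\rho^2)^{-1}\log E[e^{(1-\rho^2)\xi}]$ by \cite{Teh}. Therefore $L=L_0/(1-\rho^2)$, where $L_0$ is the Legendre transform of $\theta\mapsto\lim_tt^{-1}\log E[\exp(\theta\int_0^t\sigma^2(U_u)du)]$. For every payoff and every $\ell>0$,
\[
\lim_{n\to\infty}p^n(\ell n)=\inf_{\mu\in\cP}E^\mu\Big[F+\frac1{a\ell(1-\rho^2)}\int_0^TL_0\Big(\frac{d\langle S\rangle_t}{dt}\Big)dt\Big].
\]
This covers all bounded continuous options on the path of the stock price $\exp(S^n-[S^n]/2)$. By Proposition \ref{P:quant}, for all but countably many interior prices $\tilde p$, the product $a\hat q_n(1-\rho^2)/n$ converges to a constant which depends upon neither $a$ nor $\rho$.

\subsection{Example: discrete time markets}

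Let $S^n_t=n^{-1/2}\sum_{i\le nt}\zeta_i$ in its natural filtration. The $\zeta_i$ are independent, bounded and centered, with a common law $\nu_0$ on $\R^d$. Backward induction shows that $\Pi^n_s(\Gamma\cdot([S^n]_t-[S^n]_s))=n^{-1}(\lfloor nt\rfloor-\lfloor ns\rfloor)\Lambda(\Gamma)$, where
\[
\Lambda(\Gamma)=\min_{\vartheta\in\R^d}\log E\big[e^{\zeta_1^\top\Gamma\zeta_1-\vartheta\cdot\zeta_1}\big].
\]
Thus \eqref{GE} holds, and $L(\alpha)$ is the least relative entropy with respect to $\nu_0$ of a centered law with covariance $\alpha$. Assumption \ref{A:mom} is clear, and Assumption \ref{A:Lam} holds with constant pairs $(v_j,c_j)$ dense in the graph of $L$. For $d=1$ and a symmetric three point law, $L$ is the penalty found in \cite{DZ2}.

\appendix

\section{Proofs from Section \ref{S:fixed}}

We repeatedly use the entropy inequality
\begin{equation}\label{eq:ent}
E^{\Q}[\zeta]\le\cH(\Q)+\cE_0(\zeta),
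\end{equation}
valid when $\zeta$ is non-negative or $\Q$-integrable.

\begin{proof}[Proof of Lemma \ref{L:Pi}]
(1) We use the following result of \cite{Six,KS}. Suppose a locally bounded semi-martingale has an equivalent local martingale measure with finite entropy relative to $\prob'$. Then there is a local martingale measure of minimal entropy, and its $\prob'$-density is proportional to $e^{-G_T}$, where the gains process $G$ is a martingale under every absolutely continuous local martingale measure of finite entropy.

Apply this with $d\prob'/d\Q_0$ proportional to $e^{r\xi}$. As $\xi$ has all exponential moments under both measures, finite entropy has the same meaning for both. We obtain $\hat G$ and $\hat\Q$, with normalizing constant $\cE_0(\xi-\hat G_T)$. For $G\in\G$, Bayes' rule gives
\[
\cE_t(\xi-G_T+G_t)=\cE_t(\xi-\hat G_T+\hat G_t)+\frac1r\log E^{\hat\Q}\big[e^{r(\hat G-G)_T-r(\hat G-G)_t}\,\big|\,\F_t\big].
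\]
The last term is non-negative by Jensen's inequality, so $\hat G$ is optimal for every $t$. Applying \eqref{eq:ent} to $\xi-\hat G_T$ gives \eqref{eq:dual}, with equality at $\hat\Q$.

(2) The bounds follow from Jensen's inequality and the choice $G=0$, and they imply $\Pi_t(\xi)\in\cL$. By Jensen's inequality, trading after $t$ does not help for an $\F_t$-measurable claim. The tower property now follows from that of $\cE$, because any $G\in\G$ may be continued after $t$ with the increments of $\hat G$. Convexity follows from H\"older's inequality, and the rest is immediate.

(3) Let $\zeta=|\xi|+|\xi'-\xi|/\eps$. Write $\xi'=(1-\eps)\xi+\eps\xi''$, so that $|\xi''|\le\zeta$. By (2),
\[
\Pi_t(\xi')-\Pi_t(\xi)\le\eps\Pi_t(\xi'')-\eps\Pi_t(\xi)\le2\eps\cE_t(\zeta).
\]
For the other direction write $\xi=(1-\eps)\xi'+\eps\xi'''$, and note that $|\xi'|,|\xi'''|\le\zeta$.
\end{proof}

\section{Proofs of Theorem \ref{T:main} and Proposition \ref{P:quant}}

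Assumptions \ref{A:ref}, \ref{A:mom} and \ref{A:Lam} are in force. By definition, $0\le L(t,x,v_j(t,x))\le c_j(t,x)$, and
\begin{equation}\label{eq:coer}
L(t,x,v)\ge(\theta|v|-\bar\Lambda(\theta))^+;\qquad \xi_\lambda\le I.
\end{equation}
Comparing $\lambda$ with $\lambda+v/|v|$ gives constants $C_\theta$ such that
\begin{equation}\label{eq:near}
|\lambda|\le\theta,\quad L(t,x,v)\le c,\quad \lambda\cdot v-c\ge\Lambda(t,x,\lambda)-1\quad\Longrightarrow\quad |v|+c\le C_\theta .
\end{equation}
Applied to nearly optimal $j$, this shows that $\Lambda$ is continuous in $x$. By convexity it is locally Lipschitz in $\lambda$, uniformly in $(t,x)$. Hence each $\xi_\lambda$ is a payoff.

For any payoff $F$, the sequence $F(X^n)$ is moderate. Its dual maximizers $\hat\Q_n$ have bounded scaled entropy, since by \eqref{eq:ent}
\[
\cH_n(\hat\Q_n)=E^{\hat\Q_n}[F(X^n)]-\Pi^n_0(F(X^n))\le\tfrac12\cH_n(\hat\Q_n)+O(1).
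\]

\begin{lemma}\label{L:tight}
\begin{enumerate}[(1)]
\item Let $\Q_n\in\M^n$ with $\cH_n(\Q_n)\le C$, possibly along a subsequence. Then the laws of $X^n$ under $\Q_n$ are tight. If they converge to $\mu$, then $\mu\in\cP$ and $E^{\Q_n}[F(X^n)]\to E^\mu[F]$ for every payoff $F$. If also (i) holds, then $J(\mu)\le\liminf_n\cH_n(\Q_n)$.
\item The sets $\{\mu\in\cP:J(\mu)\le C\}$ are compact, and $\mu\mapsto E^\mu[F]$ is continuous on them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a partition, and let $o_i=\sup_{t_i\le u\le t_{i+1}}|Z^n_u-Z^n_{t_i}|$ and $\zeta_i=(\theta o_i-\kappa(\theta)(t_{i+1}-t_i))^+$. As $e^{y^+}\le1+e^y$, Assumption \ref{A:mom} gives $\|\cE^n_{t_i}(\zeta_i)\|_{L^\infty}\to0$. Hence $\cE^n_0(\sum_i\zeta_i)\to0$, and \eqref{eq:ent} yields
\begin{equation}\label{eq:osc}
\limsup_{n\to\infty}E^{\Q_n}\Big[\sum_i\big(\theta o_i-\kappa(\theta)(t_{i+1}-t_i)\big)^+\Big]\le C .
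\end{equation}
The trivial partition, with $\theta$ large, shows that $\|Z^n\|_T$ is uniformly integrable. Uniform partitions of mesh $h$ give $\limsup_nE^{\Q_n}[\max_io_i]\le(C+\kappa(\theta)h)/\theta$. So $Z^n$ is tight with continuous limits.

Next, $S^n$ is an $L^2$-bounded sequence of martingales. For stopping times $\tau\le\tau'\le\tau+h$,
\[
E^{\Q_n}|S^n_{\tau'}-S^n_\tau|^2=E^{\Q_n}\tr([S^n]_{\tau'}-[S^n]_\tau)\le3\sqrt d\,E^{\Q_n}[\max_io_i].
\]
By Aldous' criterion $S^n$ is tight. Its limits are continuous, as $|\Delta S^n|^2=\tr\Delta[S^n]$. By uniform integrability, $S$ is a $\mu$-martingale and expectations of payoffs converge. Weakly convergent local martingales whose largest jumps are bounded in $L^1$ converge jointly with their quadratic variations \cite[Corollary VI.6.30]{JS}. Thus $A=\langle S\rangle$ under $\mu$.

The sums $\sum_i(\theta|Z_{t_{i+1}}-Z_{t_i}|-\kappa(\theta)(t_{i+1}-t_i))^+$ increase along dyadic partitions to a limit $N_\theta$, and $E^\mu[N_\theta]\le C$ by \eqref{eq:osc}. So $\inf_{\theta\in\mathbb N}N_\theta/\theta=0$ almost surely. The absolute increments of $Z$ over disjoint dyadic intervals of total length $\delta$ sum to at most $(N_\theta+\kappa(\theta)\delta)/\theta$. Hence $Z$ is absolutely continuous, $E^\mu\int|\dot Z_t|dt<\infty$, and $\mu\in\cP$.

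If (i) holds, then \eqref{eq:dual} gives, for every notional,
\[
E^\mu\int_0^T\big(\lambda_t\cdot\dot Z_t-\Lambda(t,X,\lambda_t)\big)dt=\lim_nE^{\Q_n}[\xi_\lambda(X^n)]\le\liminf_n\cH_n(\Q_n).
\]
Every bounded predictable process is a $dt\otimes\mu$-a.e.\ limit of uniformly bounded notionals, so the bound extends to such processes. Let $\lambda_t$ maximize the integrand over the first $N$ points of a dense sequence in $\V$ beginning with $0$. Monotone convergence in $N$ gives the bound on $J(\mu)$.

(2) By \eqref{eq:coer}, laws with $J\le C$ satisfy \eqref{eq:osc} with $\bar\Lambda$ in place of $\kappa$, as well as $E^\mu[\xi_\lambda]\le C$. The proof of (1) applies.
\end{proof}

A \emph{feedback} is a pair of bounded, Borel, non-anticipative functions $v=(b,\alpha)$ and $c$ of $(t,x)$, continuous in $x$, with $\alpha$ positive semi-definite and $L(t,x,v(t,x))\le c(t,x)$. A \emph{solution} is a law $\mu\in\cP$ under which $\dot Z_t=v(t,X)$ for a.e.\ $t$. This is a martingale problem with bounded coefficients which are continuous in the path, so a solution exists \cite[Section 6.1]{SV}.

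The next lemma is the main step. It uses a swap to steer the market along a given feedback.

\begin{lemma}\label{L:steer}
Assume (i), and let the feedback $(v,c)$ have a unique solution $\mu$. Then for every payoff $F$,
\[
\liminf_{n\to\infty}\Pi^n_0(F(X^n))\ge E^\mu\Big[F-\int_0^Tc(t,X)\,dt\Big].
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit, and call it $\underline\pi$. Let $D_t(x)=z_t-\int_0^tv(u,x)du$ and $\phi(y)=\sqrt{1+|y|^2}-1$. For $R\ge1$ and a uniform partition of mesh $h$, take the notional
\[
\lambda_i(x)=-Re^{-t_i}\nabla\phi(D_{t_i}(x)).
\]
Let $\Q_n$ be the dual maximizer for $\xi_\lambda(X^n)$. Along a further subsequence, the laws of $X^n$ under $\Q_n$ converge to some $\mu'\in\cP$. By (i), $\cH_n(\Q_n)\to E^{\mu'}[\xi_\lambda]$. Lemma \ref{L:tight} then gives $J(\mu')\le E^{\mu'}[\xi_\lambda]$. As $\xi_\lambda\le I$, we conclude that $I=\xi_\lambda$ $\mu'$-a.s. Using $\Q_n$ in \eqref{eq:dual} for the claim $F(X^n)$, we get
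\begin{equation}\label{eq:low}
\underline\pi\ge E^{\mu'}[F-I].
\end{equation}

The equality $I=\xi_\lambda$ means that $L(t,X,\dot Z_t)=\lambda_t\cdot\dot Z_t-\Lambda(t,X,\lambda_t)$ a.e. By \eqref{eq:near}, $\dot Z$ and $\dot D$ are bounded by a constant which depends upon $R$ but not upon $h$. As $\nabla\phi$ is bounded and Lipschitz, $|\lambda_t+Re^{-t}\nabla\phi(D_t)|\le C_Rh$. Also $-\Lambda(t,X,\lambda_t)\le c-\lambda_t\cdot v$. Therefore, $\mu'$-a.s.,
\begin{align*}
I-\int_0^Tc\,dt\le\int_0^T\lambda_t\cdot\dot D_t\,dt
&\le-R\int_0^Te^{-t}\,d\phi(D_t)+C_R'h\\
&\le-R\int_0^Te^{-t}\phi(D_t)\,dt+C_R'h,
\end{align*}
where we integrated by parts and used $\phi(D_0)=0\le\phi(D_T)$. Choose $h$ with $C_R'h\le1/R$, and call the resulting law $\mu_R$. Then
\[
I+R\int_0^Te^{-t}\phi(D_t)\,dt\le\int_0^Tc\,dt+\frac1R\qquad\mu_R\text{-a.s.}
\]
By Lemma \ref{L:tight}(2), the laws $\mu_R$ have limit points in $\cP$ as $R\to\infty$. Under each of them $D\equiv0$, so $\mu_R\to\mu$. By \eqref{eq:low}, $\underline\pi\ge E^{\mu_R}[F-\int c\,dt]-1/R$. Let $R\to\infty$.
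\end{proof}

The following approximation is of a type familiar in stochastic control \cite{KD}. We give the proof because our controls are unbounded.

\begin{lemma}\label{L:dense}
Let $F$ be a payoff, $\mu\in\cP$ with $J(\mu)<\infty$, and $\delta>0$. There is a feedback $(v,c)$ with a unique solution $\mu'$ such that $E^{\mu'}[F-\int c\,dt]\ge E^\mu[F]-J(\mu)-\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For matrices $\sigma,\tilde\sigma$ of equal size and positive semi-definite $d\times d$ matrices $\alpha,\tilde\alpha$, the inequalities of \cite{AY} and \cite{PS} give
\begin{equation}\label{eq:sqrt}
|(\sigma\sigma^\top)^{1/2}-(\tilde\sigma\tilde\sigma^\top)^{1/2}|\le\sqrt2\,|\sigma-\tilde\sigma|;\qquad
|\alpha^{1/2}-\tilde\alpha^{1/2}|^2\le\sqrt d\,|\alpha-\tilde\alpha| .
\end{equation}
Apply the first to the block matrix $(\sqrt{m_1}\alpha_1^{1/2},\dots,\sqrt{m_N}\alpha_N^{1/2})$. It shows that every finite convex combination $\sum m_j(v_j,c_j)$ satisfies the inequalities of Assumption \ref{A:Lam} with $2K$ in place of $K$. So we may assume the family $(v_j,c_j)$ is closed under rational convex combinations. By the Fenchel--Moreau theorem, the epigraph of $L(t,x,\cdot)$ is then the closure of $\bigcup_j\{v_j(t,x)\}\times[c_j(t,x),\infty)$.

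\emph{Step 2.} Work under $\mu$, and put
\[
e^j_t=|\dot Z_t-v_j(t,X)|+\big(c_j(t,X)-L(t,X,\dot Z_t)\big)^+ .
\]
Each $e^j$ is $dt\otimes\mu$-integrable, and $\min_{j\le N}e^j\downarrow0$ a.e.\ by Step 1. Given $\eps>0$, take $N$ large and approximate the minimizing index in measure by a step process. This gives a predictable process $j_t\in\{1,\dots,N\}$, constant on the intervals of a deterministic partition $t_0<\dots<t_m$, such that $e_t=e^{j_t}_t$ satisfies $E\int_0^Te_tdt\le\eps$.

On an extension of the space, $S=\int\dot A_t^{1/2}dW_t$ for a Brownian motion $W$. Let $X'=(S',Z')$ be the solution of the Lipschitz equation
\begin{equation}\label{eq:sde}
dS'_t=\alpha_{j_t}^{1/2}(t,X')\,dW_t;\qquad dZ'_t=v_{j_t}(t,X')\,dt .
\end{equation}
Let $\Delta_t=\|X-X'\|_t$ and $\Theta_t=\int_0^t(1+c_{j_u}(u,X))du$, so that $\Theta_T\le T+I+\int_0^Te_tdt$. Let $\tau$ be the first time at which $\Theta_t=R$, or $\int_0^te_udu=\sqrt\eps$, or $t=T$. For stopping times $\tau'\le\tau$, the Cauchy--Schwarz inequality, Doob's inequality and \eqref{eq:sqrt} give
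\begin{align*}
\|Z-Z'\|_{\tau'}^2&\le2\eps+2K^2R\int_0^{\tau'}\Delta_t^2\,d\Theta_t;\\
E\|S-S'\|_{\tau'}^2&\le8\sqrt d\,\eps+8K\,E\int_0^{\tau'}\Delta_t^2\,d\Theta_t .
\end{align*}
Take $\tau'=\tau\wedge\inf\{t:\Theta_t\ge u\}$ and apply Gronwall's lemma in $u\in[0,R]$. We obtain $E[\Delta_\tau^2]\le C_R\eps$. The event $\{\tau<T\}$ has probability at most $(T+J(\mu)+\eps)/R+\sqrt\eps$. Hence $\Delta_T\to0$ in probability as $\eps\to0$. Furthermore,
\[
\int_0^Tc_{j_t}(t,X')\,dt\le I+\int_0^Te_t\,dt+w(\Delta_T)\Theta_T .
\]
As $w$ is bounded and $\Theta_T$ is uniformly integrable, the right side has expectation $J(\mu)+o(1)$. By \eqref{eq:coer}, $\|Z'\|_T$ is then uniformly integrable, so $E[F(X')]\to E^\mu[F]$. Fix $\eps$ so small that
\begin{equation}\label{eq:weak}
E\Big[F(X')-\int_0^Tc_{j_t}(t,X')\,dt\Big]\ge E^\mu[F]-J(\mu)-\delta/2 .
\end{equation}

\emph{Step 3.} Given the past at $t_i$, the law of the solution of \eqref{eq:sde} on $[t_i,t_{i+1}]$ depends only upon $X'_{\cdot\wedge t_i}$ and the chosen index. Maximizing the left side of \eqref{eq:weak} over the indices is thus a Markov decision problem with finitely many dates and actions. By backward induction it has an optimal rule $j^*_i$, which is a Borel function of $X'_{\cdot\wedge t_i}$.

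For each $i$, choose compact sets of continuous stopped paths $C_{ij}\subset\{j_i^*=j\}$, whose union has probability at least $1-\eps'$ under the optimal rule. Choose weights $m_{ij}(x)$, summing to one, proportional to $\prod_{l\ne j}(1\wedge\operatorname{dist}(x_{\cdot\wedge t_i},C_{il}))$. They are continuous, and $m_{ij}=1$ on $C_{ij}$. Define the feedback $(v,c)=\sum_jm_{ij}\,(v_j,c_j)$ on $(t_i,t_{i+1}]$.

On each interval the weights are frozen, so $v$ and $\alpha^{1/2}$ are Lipschitz there by Step 1. Pathwise uniqueness, and hence uniqueness in law, follows by induction on $i$. When driven by the same Brownian motion, this solution agrees with the optimally controlled one outside an event of probability $m\eps'$. Along both solutions, $F$ and the costs are bounded uniformly in $\eps'$. Take $\eps'$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i)$\Rightarrow$(ii). Lemma \ref{L:tight}, applied to the dual maximizers for $F(X^n)$, gives $\limsup_n\Pi^n_0(F(X^n))\le\Pi^\infty(F)$. Lemmas \ref{L:steer} and \ref{L:dense} give the matching lower bound.

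(ii)$\Rightarrow$(i). We must show $\Pi^\infty(\xi_\lambda)=0$. By \eqref{eq:coer} it is at most zero. For $0<\eps<1$, average the pairs $(v_j,c_j)(t,x)$ with weights proportional to
\[
2^{-j}\big(\lambda_t(x)\cdot v_j(t,x)-c_j(t,x)-\Lambda(t,x,\lambda_t(x))+\eps\big)^+ .
\]
By \eqref{eq:near}, the pairs with positive weight are uniformly bounded, so the average is a feedback. Under any of its solutions, $I-\xi_\lambda\le\eps T$. Hence $\Pi^\infty(\xi_\lambda)\ge-\eps T$.

\eqref{GE}$\Rightarrow$(i). Rounding each $\lambda_i$ to a finite $\delta$-net changes $\xi_\lambda(X^n)$ by at most $C\delta(1+\|Z^n\|_T)$. By \eqref{eq:cont} with $\eps=\delta$, this changes its price by at most $C'\delta$ for large $n$. So it suffices to treat Borel $\lambda_i$ taking finitely many values. Let $\xi_i$ be the $i$-th summand of $\xi_\lambda(X^n)$. By Lemma \ref{L:Pi}(2) and \eqref{GE}, $\Pi^n_{t_i}(\xi_i)$ is negligible. Thus, by \eqref{eq:negl},
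\[
\Pi^n_0\Big(\sum_{l\le i}\xi_l\Big)=\Pi^n_0\Big(\sum_{l<i}\xi_l+\Pi^n_{t_i}(\xi_i)\Big)=\Pi^n_0\Big(\sum_{l<i}\xi_l\Big)+o(1),
\]
and (i) follows by induction.

Lastly, let $\varphi_n(\theta)$ be the right side of \eqref{eq:price} for $B_n=F(X^n)$. By (ii) and \eqref{eq:negl}, $\varphi_n(\theta)\to\varphi(\theta)=\Pi^\infty(\theta F)$. These functions are finite and convex, so the convergence is locally uniform. This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:quant}]
(1) By \eqref{eq:price}, $\hat q_n$ is optimal exactly when $-a\hat q_n/r_n$ minimizes the convex function $\varphi_n(\theta)-\theta\tilde p^n$. This converges locally uniformly to $\varphi(\theta)-\theta\tilde p$. As $\varphi$ is the Legendre transform of $I_F$, the minimizers of the limit form the non-empty compact interval $\partial I_F(\tilde p)$. By convexity, minimizers exist for large $n$ and approach this interval. As $\inf I_F=-\varphi(0)=0$, the interval does not contain $0$ when $I_F(\tilde p)>0$.

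(2) By Lemma \ref{L:tight}(2), $J(\mu_m)\to0$ implies $E^{\mu_m}[F]\to p_0$. This proves the first claim. As $I_F$ is convex and vanishes at $p_0$, it also shows that the closure of $I_F$ is minimized only at $p_0$, that is, $\varphi'(0)=p_0$. Now $p^n$ is monotone in $q$, and the limit \eqref{eq:main} tends to $\varphi'(0)$ as $\ell\to0$. The second claim follows.
\end{proof}

\section{Proof of Theorem \ref{T:fail}}

The hypotheses of Theorem \ref{T:fail} are in force. We upgrade the bound $J(\mu)\le\liminf_n\cH_n(\Q_n)$, which holds in the mean, to an almost sure bound. The first step is that a small claim can be hedged with small gains.

\begin{lemma}\label{L:small}
In a fixed market with $S$ continuous, let $\xi$ be $\F_t$-measurable with $|\xi|\le\beta$, where $\beta>0$. Let $s<t$ and $0<\eps\le1/2$. There is a gains process $G$, zero up to $s$ and constant after $t$, such that
\[
|G|\le2\beta/\eps;\qquad \cE_s(\xi-G_t)\le\Pi_s(\xi)+2\eps\beta+r^{-1}\log3 .
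\]
\end{lemma}

\begin{proof}
Write $\pi=\Pi_s(\xi)$, so $|\pi|\le\beta$. Let $N_u=\hat G_{u\wedge t}-\hat G_{u\wedge s}$. By Jensen's inequality, $\cE_s(\xi-N_t)\le\pi$. Let $R=2\beta/\eps$, let $\tau$ be the first time $|N|=R$, capped at $t$, and set $G=(1-\eps)N_{\cdot\wedge\tau}$. We split $E[e^{r(\xi-G_t)}\,|\,\F_s]$ into three parts.

On $\{|N_\tau|<R\}$ we have $\xi-G_t\le(1-\eps)(\xi-N_t)+\eps\beta$. By Jensen's inequality this event contributes at most $e^{r(\pi+2\eps\beta)}$. On $\{N_\tau=R\}$ we have $\xi-G_t\le-\beta\le\pi$. Finally, as $e^{-rN}$ is a submartingale, $\{N_\tau=-R\}$ has conditional probability at most $e^{r(\pi+\beta-R)}$. On this event $\xi-G_t\le\beta+(1-\eps)R$, so it contributes at most $e^{r(\pi+2\beta-\eps R)}=e^{r\pi}$.
\end{proof}

\begin{lemma}\label{L:path}
Let $\Q_n\in\M^n$ have bounded scaled entropy, and let $\Psi_n=r_n^{-1}\log(d\Q_n/d\Q^n_0)$. Under $\Q_n$ the pairs $(X^n,\Psi_n)$ are tight, and every limit $(X,\Psi)$ satisfies $\Psi\ge I(X)$ almost surely. If the laws of $X^n$ converge to $\mu$ and $\limsup_n\cH_n(\Q_n)\le J(\mu)$, then $\Psi=I(X)$.
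\end{lemma}

\begin{proof}
We have $E^{\Q_n}[\Psi_n]=\cH_n(\Q_n)$ and $E^{\Q_n}[\Psi_n^-]\le1/r_n$. This gives tightness. By Fatou's lemma, it also shows that the last assertion follows from $\Psi\ge I(X)$.

Fix a deterministic dyadic step function $\lambda$, and a finer dyadic partition of mesh $h$. Let $\xi_i$ be the summands in \eqref{eq:swap}, evaluated at $X^n$. By Assumption \ref{A:mom}, $\cE^n_{t_i}(\theta|\xi_i|)\le\kappa'(\theta)h+o(1)$, with $\kappa'$ independent of $h$. Here and below, $o(1)$ is deterministic and refers to $n\to\infty$.

Fix $0<\eps<1/2$ and $M\ge1\vee\eps\kappa'(1+1/\eps)$. Let $\xi_i^M$ be $\xi_i$ truncated at $\pm Mh$. Then
\[
|\xi_i|+|\xi_i-\xi_i^M|/\eps=\max\big\{|\xi_i|,\ (1+1/\eps)|\xi_i|-Mh/\eps\big\}.
\]
So \eqref{eq:cont} gives $\Pi^n_{t_i}(\xi^M_i)\le\Pi^n_{t_i}(\xi_i)+2\eps\kappa'(1)h+o(1)$. Apply Lemma \ref{L:small} with $\beta=Mh$, and with $\eps/M$ in place of $\eps$. We obtain gains $G^i$ over $[t_i,t_{i+1}]$, bounded by $2M^2h/\eps$, with
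\[
\pi_i:=\cE^n_{t_i}(\xi^M_i-G^i)\le\Pi^n_{t_i}(\xi_i)+C\eps h+o(1);\qquad C=2\kappa'(1)+2 .
\]
The sum $\Xi=\sum_i(\xi_i^M-G^i-\pi_i)$ satisfies $E[e^{r_n\Xi}]=1$. Therefore $\Q_n[\Psi_n<\Xi-\eps]\le e^{-r_n\eps}$.

By \eqref{GE} and \eqref{eq:ent}, $\Pi^n_{t_i}(\xi_i)\to0$ in $L^1(\Q_n)$. The $G^i$ are bounded $\Q_n$-martingale differences, so $E^{\Q_n}[(\sum_iG^i)^2]\le4TM^4h/\eps^2$. By Chebyshev's inequality and the portmanteau theorem, in the limit the event
\[
\Big\{\Psi<\sum_i\xi_i^M(X)-(CT+4)\eps\Big\}
\]
has probability at most $4TM^4h/\eps^4$. As $h\to0$, the sum converges almost surely to the integral of $\lambda_t\cdot\dot Z_t-\Lambda(t,X,\lambda_t)$ truncated at $\pm M$. Letting $h\to0$, then $M\to\infty$, then $\eps\to0$, we get $\Psi\ge\xi_\lambda(X)$ almost surely. On absolutely continuous paths, the supremum of $\xi_\lambda$ over rational dyadic step functions is $I$, by the approximation used in Lemma \ref{L:tight}.
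\end{proof}

\begin{lemma}\label{L:dom}
In a fixed market with $S$ continuous, let $D$ be the $\Q_0$-density process of any equivalent local martingale measure, and let $N>1$. There is $\Q'\in\M$ whose density $D'$ satisfies $D'\ge D_T1_{\{\sup_tD_t\le N\}}$ and $E[(D')^2]\le6N$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:D_t>N\}$ and $D^\circ=D1_{[0,\tau)}$. Let $\bar D$ be the compensator of $D_\tau1_{[\tau,T]}$, so $E[\bar D_T]\le1$. Then $D^\circ+\bar D$ is a non-negative martingale starting from $1$, which differs from $D_{\cdot\wedge\tau}$ by a process of finite variation. As $S$ is continuous and $[D,S]=0$, this martingale is orthogonal to $S$. Hence $D'=D^\circ_T+\bar D_T$ is the density of a local martingale measure.

We have $E[\bar D_T-\bar D_t\,|\,\F_t]\le D^\circ_t\le N$. The energy inequality for predictable increasing processes \cite[Chapter VI]{DM} then gives $E[\bar D_T^2]\le2NE[\bar D_T]\le2N$. Also $E[(D_T^\circ)^2]\le N$. So $E[(D')^2]\le6N$, and by Jensen's inequality $H(\Q'\,|\,\Q_0)\le\log(6N)$.
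\end{proof}

Below we use the minimax theorem of \cite{Fan}. It states that $\min\sup=\sup\min$ for a function which is convex and lower semi-continuous on a compact convex set in the first variable, and concave in the second.

\begin{proof}[Proof of Theorem \ref{T:fail}]
By Assumption \ref{A:ref} and H\"older's inequality, $\prob^n[\,\cdot\,]\le e^{o(r_n)}\Q^n_0[\,\cdot\,]^{1-\eps}$ for each $\eps\in(0,1)$, and the same holds with the two measures exchanged. So we may replace $\prob^n$ by $\Q^n_0$ throughout. Write $B_n=F(X^n)$.

(Lower bound in (1)) Let $\mu\in\cP$ satisfy $I\le\gamma'<\gamma$ almost surely. Let $F_1,F_2,\dots$ be a convergence determining sequence of bounded Skorokhod continuous functions, centered under $\mu$. By the minimax theorem and \eqref{eq:dual},
\[
\sup_{\Q\in\M^n}\Big(-\cH_n(\Q)-m\max_{i\le m}\big|E^\Q[F_i(X^n)]\big|\Big)=\min_{\sum|\theta_i|\le m}\Pi^n_0\Big(\sum_{i\le m}\theta_iF_i(X^n)\Big).
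\]
The prices on the right are equi-Lipschitz in $\theta$. By Theorem \ref{T:main}, the right side has a limit which is at least $-J(\mu)$. A diagonal argument in $m$ gives $\Q_n\in\M^n$ under which the laws of $X^n$ converge to $\mu$, with $\limsup_n\cH_n(\Q_n)\le J(\mu)$. By Lemma \ref{L:path}, $\Q_n[\Psi_n>\gamma'']\to0$ for $\gamma'<\gamma''<\gamma$.

Let $(y,G)$ be as in the definition of $V_n(\gamma)$, with failure event $\Omega'_n$. Then
\[
\Q_n[\Omega'_n]\le\Q_n[\Psi_n>\gamma'']+e^{r_n(\gamma''-\gamma)}\to0 .
\]
As $y+G$ is a non-negative $\Q_n$-local martingale, $y\ge E^{\Q_n}[B_n]-\|F\|_\infty\Q_n[\Omega_n']$. Thus $\liminf_nV_n(\gamma)\ge E^\mu[F]$.

(Upper bound in (1)) Fix $\delta>0$ and let $N=e^{r_n(\gamma+\delta)}$. Consider the weak$^*$ compact set of random variables $0\le\chi\le1$ with $E[1-\chi]\le1/N$. By Doob's inequality it contains $1_{\{\sup_tD_t\le N\}}$ for every density process $D$. The minimax theorem and Lemma \ref{L:dom} give
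\[
y_n:=\min_\chi\sup_\Q E^\Q[B_n\chi]=\sup_\Q\min_\chi E^\Q[B_n\chi]\le\sup_{\Q'}E^{\Q'}[B_n].
\]
Here $\Q$ ranges over all equivalent local martingale measures, and $\Q'$ over the elements of $\M^n$ whose density has second moment at most $6N$.

Any sequence of such measures $\Q_n'$ has bounded scaled entropy. By Markov's inequality, $\Q'_n[\Psi_n>\gamma+\delta+\eps]\le6e^{-r_n\eps}$ for each $\eps>0$. By Lemma \ref{L:path}, $I\le\gamma+\delta$ under every limit law. Hence $\limsup_ny_n\le V(\gamma+\delta)$.

Let $\chi$ be a minimizer. By the superhedging theorem \cite{Kra}, there is a gains process with $y_n+G\ge0$ and $y_n+G_T\ge B_n\chi$. With the capital $y_n+\delta\|F\|_\infty$, this hedge fails only on $\{1-\chi>\delta\}$. That event has probability at most $1/(N\delta)$, which is below $e^{-\gamma r_n}$ for large $n$. Let $\delta\downarrow0$.

(Proof of (2)) Let $\hat\Q_n$ be the dual maximizer for $B_n$, so that $\Psi_n=R_n$ by Lemma \ref{L:Pi}. Along a subsequence with limit law $\mu$, Lemma \ref{L:tight} and Theorem \ref{T:main} give
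\[
J(\mu)\le\lim_n\cH_n(\hat\Q_n)=E^\mu[F]-\Pi^\infty(F)\le J(\mu).
\]
So $\mu=\hat\mu$. By Lemma \ref{L:path}, the law of $R_n$ under $\hat\Q_n$ converges to that of $I$ under $\hat\mu$. Hence $\liminf_n\hat\Q_n[|R_n-\gamma|<\delta]>0$. On this event, $d\Q_0^n/d\hat\Q_n=e^{-r_nR_n}$ lies between $e^{-r_n(\gamma+\delta)}$ and $e^{-r_n(\gamma-\delta)}$, and the claim follows.
\end{proof}

\section{Proof of Proposition \ref{P:fast}}

We have $Z^n_t=n^{-1}\int_0^{nt}g(U_u)du$ with $g$ bounded, so Assumption \ref{A:mom} holds. As $\sigma$ is invertible, trading in $S^n$ is the same as trading in $W$, and $\Pi^n_s(\xi)=n^{-1}\pi_{ns}(n\xi)$. Fix $\lambda$, and let $\psi=\lambda\cdot g$ and $\Phi(t)=\pi_0(\int_0^t\psi(U_u)du)$. The function $\Phi$ is Lipschitz. The factor restarted at $s$ is $U^s_u=\int_s^u\mathsf K(u-u')\,d\mathbf W_{u'}$. Since Brownian increments are stationary and independent,
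\begin{equation}\label{eq:restart}
\pi_s\Big(\int_s^{s+t}\psi(U^s_u)\,du\Big)=\Phi(t).
\end{equation}

Let $\tilde U$ be the factor restarted at each of the times $s,s+t,\dots,s+(N-1)t$, and let $\zeta=\int_s^{s+Nt}(1\wedge|U_u-\tilde U_u|)\,du$. We claim that for every $\theta>0$, uniformly in $s$ and $N$,
\begin{equation}\label{eq:gauss}
\log E[e^{\theta\zeta}]\le Nt\,\delta_\theta(t),\qquad\text{where }\delta_\theta(t)\to0\text{ as }t\to\infty .
\end{equation}
The first $\sqrt t$ time units of the blocks contribute at most $N\sqrt t$ to $\zeta$. At the remaining times, $U-\tilde U$ involves only the tail $\mathsf K^t=\mathsf K1_{(\sqrt t,\infty)}$. The integral of $|U-\tilde U|$ over these times has mean at most $Nt\|\mathsf K^t\|_{L^2}$. By Young's inequality, it is Lipschitz in Cameron--Martin directions with constant $\sqrt{Nt}\,\|\mathsf K^t\|_{L^1}$. Gaussian concentration now gives \eqref{eq:gauss} with
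\[
\delta_\theta(t)=\theta t^{-1/2}+\theta\|\mathsf K^t\|_{L^2}+\tfrac12\theta^2\|\mathsf K^t\|_{L^1}^2 .
\]

Choose $C$ with $|\psi(y)-\psi(y')|\le C(1\wedge|y-y'|)$, and take $s=0$. By \eqref{eq:restart} and Lemma \ref{L:Pi}(2), $\pi_0(\int_0^{Nt}\psi(\tilde U_u)du)=N\Phi(t)$. By \eqref{eq:cont} and \eqref{eq:gauss},
\[
\Big|\frac{\Phi(Nt)}{Nt}-\frac{\Phi(t)}t\Big|\le2\eps\big(\|\psi\|_\infty+\delta_{C/\eps}(t)\big).
\]
As $\Phi$ is Lipschitz, the upper and lower limits of $\Phi(u)/u$ as $u\to\infty$ both lie within this distance of $\Phi(t)/t$. Letting $t\to\infty$ and then $\eps\to0$ shows that $\Lambda(\lambda)$ exists.

For $N=1$ the variable $\zeta$ is $\F_s$-measurable. So \eqref{eq:restart} gives $|\pi_s(\int_s^{s+t}\psi(U_u)du)-\Phi(t)|\le C\zeta$. After rescaling, \eqref{eq:gauss} is then exactly what \eqref{GE} requires.

The function $\Lambda$ is finite and convex, with $\Lambda(0)=0$ and $\Lambda(\lambda)\le\sup_y\lambda\cdot g(y)$. Hence $L$ is finite only on the closed convex hull of the range of $g$, and Assumption \ref{A:Lam} holds with constant pairs dense in the graph of $L$. Finally, let $\bar g=\lim_{u\to\infty}E[g(U_u)]$. Lemma \ref{L:Pi}(2) and Gaussian concentration give $\lambda\cdot\bar g\le\Lambda(\lambda)\le\lambda\cdot\bar g+C'|\lambda|^2$. Thus $\Lambda$ is differentiable at $0$, and $L$ vanishes only at $\bar g$. \qed

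\end{document}
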